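# Exact solution to perturbative conformal cosmology in all epochs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fluctuation equations of conformal gravity cosmology with radiation, spatial curvature and the cosmological constant all retained, and with the radiation allowed to fluctuate. All scalar, vector and tensor modes follow from one explicit recurrence relation, whose series converges over the entire history of the universe, the bounce included. For the open universe we also give the modes in closed form with a proven error bound, controlled by a parameter of order $10^{-29}$ or smaller. Scalar and vector modes cross the bounce essentially without reflection, while gravitational waves are amplified by a factor inversely proportional to the square of the minimum radius. Finally, we prove that for any nonzero radiation density the scalar and tensor equations have monodromy that is Zariski dense in $Sp(4,\mathbb C)$. None of their nonzero solutions can therefore be built from Bessel, Legendre or Heun functions, or from any other solutions of second-order linear equations.

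## I. Introduction

### A. Motivation

A theory of gravity can be compared with the cosmic microwave background only if one knows how small departures from a Robertson-Walker geometry evolve in it. In conformal gravity [1] this requires solving fourth-order equations. Mannheim [2] wrote these equations in gauge invariant form, separated them into scalar, vector and tensor sectors, and solved them at recombination to one part in $10^4$. Amarasinghe, Liu, Norman and Mannheim [3] extended the solution from recombination to the current era, and the growth of the metric fluctuations was discussed further in [4].

The solutions of [2] and [3] omit the matter from both the background and the fluctuations. They therefore do not reach the early universe, where the radiation replaces the initial singularity by a bounce. They also leave the density and velocity fluctuations of the radiation undetermined.

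In this paper we remove both restrictions.

- In Sec. III we reduce the ten fluctuation equations to master equations, for any spatial curvature and any barotropic fluid.
- In Sec. IV we solve them exactly, in all epochs, for the radiation cosmology of [1,2].
- In Sec. V we obtain closed forms for the open universe, bound their error, and determine what the bounce does to each mode.
- In Sec. VI we prove that no exact solution of the kind found in [2,3] exists in the scalar or tensor sector once radiation is present.

With a constant symmetry breaking field the equations are those of Einstein-Weyl gravity, whose fluctuations have been studied on spatially flat backgrounds. The factorization of the tensor equation in de Sitter space is used in [5,6], and a fourth-order scalar equation for inflation is derived in [6]. For dust, coupled second-order scalar equations were obtained in [7] and treated numerically and perturbatively. Differential Galois theory was applied to density fluctuations in Einstein gravity in [8], in order to exclude solutions by quadratures. The stronger notion of solvability in Sec. VI, and its group-theoretic criterion, are due to Singer [9].

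### B. The Background Cosmological Model

We follow the conventions of [2] and set $c=1$. The field equations are $4\alpha_gW_{\mu\nu}=T_{\mu\nu}$, where $W_{\mu\nu}$ is the Bach tensor. The source consists of a perfect fluid and a conformally coupled scalar field with constant value $S_0$ and quartic coupling $\lambda$. Both $\alpha_g$ and $\lambda$ are negative, so that

$$
m^2=-\frac{S_0^2}{24\alpha_g},\qquad \sigma=-2\lambda S_0^2,\qquad M^2=\frac{m^2}{\sigma}=\frac{1}{48\alpha_g\lambda}
\tag{1.1}
$$

are positive. (In [2], $m^2$ is $1/\eta$.) The background is $ds^2=\Omega^2(\tau)[d\tau^2-\tilde\gamma_{ij}dx^idx^j]$, with three-curvature $k=0,\pm1$. A dot denotes $d/d\tau$. In terms of $\rho=3\sigma-6\rho_m/S_0^2$ and $p=-3\sigma-6p_m/S_0^2$ we have

$$
H\equiv\frac{\dot\Omega}{\Omega},\qquad H^2+k=\frac{\Omega^2\rho}{3},\qquad F\equiv k+H^2-\dot H=\frac{\Omega^2(\rho+p)}{2}.
\tag{1.2}
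$$

For a barotropic fluid with sound speed $c_s$ it follows that $\dot F=-(1+3c_s^2)HF$.

For radiation we write $\rho_m=3p_m=bS_0^2/2\Omega^4$ with $b>0$. Then

$$
\dot\Omega^2=\sigma\Omega^4-k\Omega^2-b,\qquad \ddot\Omega=2\sigma\Omega^3-k\Omega,\qquad F=-\frac{2b}{\Omega^2}.
\tag{1.3}
$$

The radius has a minimum $\Omega_b$, which we place at $\tau=0$. We define

$$
\epsilon=\sigma\Omega_b^2,\qquad \beta=\frac{b}{\Omega_b^2}=\epsilon-k,\qquad \Gamma=\epsilon+\beta,\qquad z=1-\frac{\Omega_b^2}{\Omega^2}.
\tag{1.4}
$$

Then $\dot z^2=4z(1-z)(\Gamma-\beta z)$, and hence

$$
z^{1/2}={\rm sn}(\Gamma^{1/2}\tau\,|\,\beta/\Gamma),\qquad \tau_\infty=\Gamma^{-1/2}\,\mathbf K(\beta/\Gamma).
\tag{1.5}
$$

Here $\mathbf K$ is the complete elliptic integral and $\tau_\infty$ is the pole of $\Omega$. All of comoving time, contracting and expanding, corresponds to $|\tau|<\tau_\infty$, that is, to $0\le z<1$.

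## II. The Fluctuations

We start from the separated equations in Sec. V of [2], and use the normalizable harmonics. The eigenvalues of $-\tilde\nabla_a\tilde\nabla^a$ on scalars, transverse vectors and transverse-traceless tensors are $\nu^2-k$, $\nu^2-2k$ and $\nu^2-3k$. We take $\nu>0$ for $k\le0$ and $\nu=3,4,\dots$ for $k=1$, and introduce the positive numbers

$$
q^2=\nu^2-k,\qquad Q=\nu^2-4k .
\tag{2.1}
$$

The gauge invariant scalars of [2] are $\alpha,\gamma,\delta\hat\rho,\hat V$ and $\delta\hat p=c_s^2\delta\hat\rho$. Since $\gamma$ and $\hat V$ are singular where $H=0$, we use instead

$$
\psi=-H\gamma,\qquad \phi=\alpha-\psi,\qquad \delta=\frac{\delta\hat\rho}{\rho+p}+3\psi,\qquad v=\frac{\hat V}{\Omega}+\frac{\psi}{H}.
\tag{2.2}
$$

In the longitudinal gauge, $\phi$ and $\psi$ are the two metric potentials, $\delta=\delta\rho_m/(\rho_m+p_m)$, and $\delta U_i=\Omega\tilde\nabla_iv$. Equations (5.1), (5.9) and (5.8) of [2] become

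$$
-\frac{Qq^2\alpha}{3m^2\Omega^2}=3H(\dot\psi+H\phi)+Q\psi+F\delta,
\tag{2.3}
$$

$$
-\frac{Q\dot\alpha}{3m^2\Omega^2}=\dot\psi+H\phi+Fv,
\tag{2.4}
$$

$$
\frac{q^2\alpha+3\ddot\alpha}{3m^2\Omega^2}=\psi-\phi .
\tag{2.5}
$$

Because the Bach and Einstein tensors are conserved, the field equations imply

$$
\dot\delta=3\dot\psi+q^2v,
\tag{2.6}
$$

$$
\dot v+(1-3c_s^2)Hv+c_s^2\delta+\phi=0 .
\tag{2.7}
$$

The remaining scalar equation is the part of the $(i,j)$ equation proportional to $\tilde\gamma_{ij}$. Given (2.3)–(2.5), the spatial Bianchi identity makes it equivalent to (2.7). Thus (2.3)–(2.5) and (2.7) form a complete set.

## III. Separating the Fluctuation Equations

In Secs. III A–C the background may be that of any barotropic fluid with $F\ne0$.

### A. The Scalar Sector

We define $d$ by $\delta-3Hv=-Qd$. Subtracting $3H$ times (2.4) from (2.3) gives $\psi$ in terms of $\alpha$ and $d$. Equations (2.6) and (2.7) give

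$$
-Q(\dot d-3c_s^2Hd)=3(\dot\psi+H\phi+Fv)+Qv,
$$

and with (2.4) this determines $v$. We thus have

$$
\psi=Fd-\frac{q^2\alpha-3H\dot\alpha}{3m^2\Omega^2},\quad \phi=\alpha-\psi,\quad v=\frac{\dot\alpha}{m^2\Omega^2}-\dot d+3c_s^2Hd,\quad \delta=3Hv-Qd .
\tag{3.1}
$$

Inserting (3.1) in (2.5) gives

$$
\ddot\alpha-2H\dot\alpha+(q^2+m^2\Omega^2)\alpha-2m^2\Omega^2Fd=0 .
\tag{3.2}
$$

Inserting it in (2.7), and using (3.2) to remove $\ddot\alpha$, gives

$$
(\partial_\tau+H)(\partial_\tau-3c_s^2H)d+(c_s^2Q-F)d+\frac{2q^2}{3m^2\Omega^2}\alpha=0 .
\tag{3.3}
$$

Conversely, let $(\alpha,d)$ solve (3.2) and (3.3), and define the other variables by (3.1). Then (2.5), (2.7) and the combination of (2.3) and (2.4) used above hold by construction. Differentiating the expression for $\psi$, with $\dot F=-(1+3c_s^2)HF$ and $F+\dot H=k+H^2$, yields

$$
\dot\psi+H\phi+Fv+\frac{Q\dot\alpha}{3m^2\Omega^2}=\frac{H}{m^2\Omega^2}\times[\text{left side of (3.2)}].
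\tag{3.4}
$$

So (2.4) holds too. The scalar sector is therefore exactly equivalent to (3.2) and (3.3), and has four independent solutions. The same computation with $F=0$ shows that (3.2) and the first two relations in (3.1) solve the equations without matter.

### B. The Vector Sector

Let $\Sigma$ and $V$ be the amplitudes of $B_i-\dot E_i$ and $V_i$. Equation (5.10) of [2] is a total time derivative, and (5.3) of [2] fixes $V$ in terms of the integration constant $C$:

$$
\ddot\Sigma+(\nu^2+m^2\Omega^2)\Sigma=C,\qquad V=-\frac{QC}{4m^2F\Omega}.
\tag{3.5}
$$

There are three solutions per polarization, with $C$ measuring the conserved vorticity of the fluid.

### C. The Tensor Sector

For the amplitude $E$ of $E_{ij}$, Eq. (5.6) of [2] reads

$$
\mathcal LE\equiv\left[(\partial_\tau^2+\nu^2+k)^2-4k\nu^2\right]E+m^2\left[\partial_\tau(\Omega^2\dot E)+q^2\Omega^2E\right]=0 .
\tag{3.6}
$$

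The operator $\mathcal L$ is formally self-adjoint. Multiplying out shows that

$$
\mathcal L=(\partial_\tau^2-2H\partial_\tau+q^2+m^2\Omega^2)(\partial_\tau^2+2H\partial_\tau+q^2)+4F\partial_\tau^2+2\dot F\partial_\tau .
\tag{3.7}
$$

The factorization that makes the matter-free problem solvable is thus spoiled by $F$.

### D. A Polynomial Form of the Scalar Sector

We now specialize to radiation, and put the scalar equations in a form that contains no inverse powers of $\Omega$. The trace equation, (2.29) of [2], becomes

$$
\ddot\psi+2H\dot\psi+(q^2-4\sigma\Omega^2)\psi=\left(\frac{q^2}{3}-\frac{2\ddot\Omega}{\Omega}\right)\alpha-H\dot\alpha .
\tag{3.8}
$$

We set $\chi=\Omega\psi$, $\Pi=\dot\chi+\dot\Omega\alpha$, $\theta=\delta-3\psi$ and $g=q^2\Omega/3-\ddot\Omega$. Then (3.8), (2.6), (2.7) and (2.3) take the form

$$
\begin{aligned}
&\dot\chi=\Pi-\dot\Omega\alpha,\qquad \dot\Pi=-(\nu^2-6\sigma\Omega^2)\chi+g\alpha,\qquad \dot\theta=q^2v,\qquad \dot v=-\frac{\theta}{3}-\alpha,\\
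&\alpha=-\frac{9m^2}{Qq^2}\left(\dot\Omega\,\Pi+g\chi-\frac{2b}{3}\theta\right).
\end{aligned}
\tag{3.9}
$$

This is a closed system of order four. Since $(\chi,\Pi,\theta,v)$ determines $\alpha$ and $d$, it is equivalent to (3.2) and (3.3). Direct differentiation shows that for any two solutions the symplectic product

$$
\chi_1\Pi_2-\chi_2\Pi_1+\frac{2b}{3}(\theta_1v_2-\theta_2v_1)
\tag{3.10}
$$

is constant.

## IV. Solving the Fluctuation Equations in All Epochs

With radiation, all three sectors can be written as one equation for a two-component column $X$:

$$
\ddot X+2H\,\mathsf N\dot X+\left(\Omega^2\mathsf V_2+\mathsf V_0+\Omega^{-2}\mathsf V_{-2}\right)X=0 .
\tag{4.1}
$$

For the scalars $X=(\alpha,d)$, and (3.2), (3.3) and (1.3) give

$$
\mathsf N=\begin{pmatrix}-1&0\\0&0\end{pmatrix},\quad
\mathsf V_2=\begin{pmatrix}m^2&0\\0&-2\sigma\end{pmatrix},\quad
\mathsf V_0=\begin{pmatrix}q^2&4m^2b\\0&q^2/3\end{pmatrix},\quad
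\mathsf V_{-2}=\begin{pmatrix}0&0\\ 2q^2/3m^2&2b\end{pmatrix}.
\tag{4.2}
$$

For the vectors $X=(\Sigma,C)$, where we keep only solutions with $\dot C=0$, and

$$
\mathsf N=\mathsf V_{-2}=0,\qquad
\mathsf V_2=\begin{pmatrix}m^2&0\\0&0\end{pmatrix},\qquad
\mathsf V_0=\begin{pmatrix}\nu^2&-1\\0&0\end{pmatrix}.
\tag{4.3}
$$

For the tensors $X=(E,Z)$ with $\Omega^2Z=\ddot E+(\nu^2+k)E$. Using $\partial_\tau^2\Omega^2=6\sigma\Omega^4-4k\Omega^2-2b$ in (3.6) gives

$$
\mathsf N=\begin{pmatrix}0&0\\m^2&2\end{pmatrix},\quad
\mathsf V_2=\begin{pmatrix}0&-1\\0&m^2+6\sigma\end{pmatrix},\quad
\mathsf V_0=\begin{pmatrix}\nu^2+k&0\\-2km^2&\nu^2-3k\end{pmatrix},\quad
\mathsf V_{-2}=\begin{pmatrix}0&0\\-4k\nu^2&-2b\end{pmatrix}.
\tag{4.4}
$$

From (1.4) we have $\Omega^2=\Omega_b^2/(1-z)$ and

$$
\begin{aligned}
\partial_\tau^2z^p&=2\Gamma p(2p-1)z^{p-1}-4(\Gamma+\beta)p^2z^p+2\beta p(2p+1)z^{p+1},\\
2H\partial_\tau z^p&=4p\,(\Gamma z^p-\beta z^{p+1}).
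\end{aligned}
$$

Consequently (4.1) is solved by

$$
X=\sum_{n=0}^\infty X_n\,z^{n+r},\qquad r=0\ \text{ or }\ \tfrac12,
\tag{4.5}
$$

where $X_0$ is arbitrary, $X_{-1}=0$, and, with $p=n+r$,

$$
\begin{aligned}
2\Gamma(p+1)(2p+1)X_{n+1}={}&\left[4(\Gamma+\beta)p^2-4\Gamma p\,\mathsf N-\mathsf V_0-\Omega_b^{-2}\mathsf V_{-2}\right]X_n\\
&-\left[2\beta(p-1)(2p-1-2\mathsf N)-\Omega_b^{-2}\mathsf V_{-2}\right]X_{n-1}-\Omega_b^2\,\mathsf V_2\sum_{j=0}^nX_j .
\end{aligned}
\tag{4.6}
$$

To see that the series converges, note that (4.1) is analytic at $\tau=0$ and invariant under $\tau\to-\tau$. Its even solutions are therefore analytic in $z$ near $z=0$, and its odd solutions are $z^{1/2}$ times analytic functions. In the variable $z$ the only other finite singular points of (4.1) are $z=1$ and $z=\Gamma/\beta>1$. Hence (4.5) converges for $|z|<1$, which by (1.5) covers all times.

The $r=0$ solution has $X(0)=X_0$ and $\dot X(0)=0$. The $r=\frac12$ solution has $X(0)=0$ and $\dot X(0)=\Gamma^{1/2}X_0$, and in the vector sector its second component is to be set to zero. Thus **(4.5) and (4.6) give the general solution in every sector and every epoch, for all $k$ and all positive $m^2,\sigma,b$, with no approximation.**

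The convergence persists if nonrelativistic matter is tightly coupled to the radiation. In that case $\dot\Omega^2=\sigma\Omega^4-k\Omega^2-b_1\Omega-b$ with $b_1>0$, and $c_s^2=4b/[3(4b+3b_1\Omega)]$. After the root $\Omega_b$ is removed, the quartic leaves the cubic

$$
\Omega^3+\Omega_b\Omega^2+c_1\Omega+c_0,\qquad c_0=\frac{b}{\sigma\Omega_b}>0,\qquad \Omega_bc_1-c_0=\frac{b_1}{\sigma}>0 .
$$

These inequalities are the Routh-Hurwitz conditions. So all finite singular points of (3.2), (3.3), (3.5) and (3.6) other than $\Omega_b$ have ${\rm Re}\,\Omega\le0$. The Frobenius series in $1-\Omega_b/\Omega$ then converge on the unit disk, which is the half plane ${\rm Re}\,\Omega>\Omega_b/2$ and again contains the whole history.

## V. Closed-Form Solution in the Open Universe

We now take $k=-1$, the case favored in [1,2], and rescale $\Omega$ so that $\sigma=1$. Then $m=M$, $\Omega_b^2=\epsilon$ and $b=\epsilon(1+\epsilon)$.

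In this normalization the current radius is $0.77$, and the ratio of radiation to vacuum energy is of order $(T_0/T_V)^4$ [2]. With $T_V\sim10^{15}$ K [4] this gives $\epsilon\sim10^{-59}$ and $\tau_\infty\approx69$. For so small an $\epsilon$ the series (4.5) converges slowly far from the bounce. We therefore construct a second expansion, which converges rapidly from the bounce to any fixed later epoch.

### A. The Leading Modes

On $0\le\tau<\tau_\infty$ we compare the background with the $b=0$ background that has the same pole:

$$
\Omega_*=\frac{1}{\sinh(\tau_\infty-\tau)}=\frac{2\zeta}{1-\zeta^2},\qquad H_*=(1+\Omega_*^2)^{1/2},\qquad \zeta=e^{\tau-\tau_\infty}.
\tag{5.1}
$$

The leading modes solve (3.9), the first equation in (3.5), and (3.6), with $b$ replaced by $0$ and $\Omega$ by $\Omega_*$. They are built from the solution of $\ddot u+(\nu^2+M^2\Omega_*^2)u=0$ given by

$$
u=\zeta^{i\nu}(1-\zeta^2)^{a}\,{}_2F_1(a,a+i\nu;1+i\nu;\zeta^2),\qquad a=\tfrac12+\mu,\qquad \mu=\left(\tfrac14-M^2\right)^{1/2}.
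\tag{5.2}
$$

In the scalar sector, (3.1) and (3.2) with $F=0$ give

$$
\begin{aligned}
&\alpha_*=\Omega_*u,\qquad \chi_*=\frac{3H_*\dot u+(3H_*^2-q^2)u}{3M^2},\qquad \Pi_*=\dot\chi_*+\dot\Omega_*\alpha_*,\\
&\theta_*=-\sqrt3\,q\int_{-\infty}^\tau d\tau'\,\sin\frac{q(\tau-\tau')}{\sqrt3}\;\alpha_*(\tau'),\qquad v_*=\frac{\dot\theta_*}{q^2}.
\end{aligned}
\tag{5.3}
$$

There are also the two acoustic modes

$$
\theta_*=e^{\pm iq\tau/\sqrt3},\qquad v_*=\dot\theta_*/q^2,\qquad \chi_*=\Pi_*=0 .
\tag{5.4}
$$

In the vector sector the modes are

$$
\Sigma_*=u\quad(C=0),\qquad \Sigma_*=\frac{C}{\nu}\int_0^\tau d\tau'\,{\rm Im}\,[u(\tau)\bar u(\tau')] .
\tag{5.5}
$$

In the tensor sector, (3.7) with $F=0$ gives a graviton mode and a massive mode:

$$
E_g=\frac{(H_*+i\nu)\,\zeta^{i\nu}}{(1+i\nu)\,\Omega_*},\qquad E_m=\frac{u}{\Omega_*}.
\tag{5.6}
$$

Complex conjugation completes each set. The metric modes $\alpha_*$, $u$, $E_g$ and $E_m$ solve the matter-free problem of [3]. For $\Omega_*\ll1$ at fixed $M\Omega_*$, $u$ becomes proportional to the Bessel function $J_{i\nu}(M\Omega_*)$ of [2].

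Expanding in $\zeta$ we find, up to relative corrections of order $\zeta^2$,

$$
\chi_*\simeq\frac{(1+i\nu)(2+i\nu)}{3M^2}\zeta^{i\nu},\qquad
E_g\simeq E_m\simeq\frac{\zeta^{-1+i\nu}}{2},\qquad
E_+\equiv\frac{4(1+i\nu)}{M^2+2}(E_g-E_m)\simeq2\zeta^{1+i\nu}.
\tag{5.7}
$$

### B. Bounding the Corrections

Fix any $\Omega_1\ge1$, and let $\Omega(\tau_1)=\Omega_1$ with $\tau_1\ge0$. Below, $K$ denotes constants that are bounded by a polynomial in $\nu^{\pm1}$, $M^{\pm1}$ and $\Omega_1$. They do not depend on $\epsilon\le1$ or on the times involved.

We write each sector as $\dot Y=\mathsf GY$, with

$$
Y=(\chi,\Pi,\theta,v),\qquad Y=(\Sigma,\dot\Sigma,C),\qquad Y=(E,\dot E,\ddot E,\dddot E)
$$

respectively. The leading modes solve $\dot Y=\mathsf G_*Y$, and we denote the two propagators by $U$ and $U_*$. For the scalars we use the norm $|\chi|+|\Pi|+w(|\theta|+|v|)$, with any $w$ in the range $\epsilon^{1/2}\le w\le1$. The choice $w=\epsilon^{1/2}$ is suited to data for which $\psi$ and $\delta$ are comparable at the bounce.

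*The background.* Equation (1.3) gives

$$
\tau_\infty-\tau=\int_\Omega^\infty\frac{dy}{[(y^2-\epsilon)(y^2+1+\epsilon)]^{1/2}} .
$$

The radicand is at most $y^2(1+y^2)$, so $\Omega_*\le\Omega$. The substitution $y=t+\epsilon/4t$ turns $dy/(y^2-\epsilon)^{1/2}$ into $dt/t$. Since $y\ge t$, it gives $\Omega_*\ge t_0$, where $t_0=[\Omega+(\Omega^2-\epsilon)^{1/2}]/2\ge\Omega/2$. As $\Omega-t_0=\epsilon/4t_0$, we obtain

$$
\frac{\Omega}{2}\le\Omega_*\le\Omega,\qquad \Omega-\Omega_*\le\frac{\epsilon}{2\Omega}.
\tag{5.8}
$$

By (1.3) and $\dot\Omega_*\ge\Omega_*$, the differences $|\dot\Omega-\dot\Omega_*|$ and $|\ddot\Omega-\ddot\Omega_*|$ are then at most $K\epsilon/\Omega$ on $[0,\tau_1]$. We also have $\sinh\tau_\infty\le2\epsilon^{-1/2}$, and

$$
\int_0^{\tau_1}\frac{d\tau}{\Omega}\le\cosh\tau_\infty\le3\epsilon^{-1/2},\qquad \int_0^{\tau_1}\Omega\,d\tau\le2\Omega_1 .
$$

*The remainder.* In the vector and tensor sectors, $\mathsf G-\mathsf G_*$ involves only the differences of $\Omega^2$ and of $\Omega\dot\Omega$, which are at most $K\epsilon$. In the scalar sector we read the following bounds off (3.9):

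- The two diagonal $2\times2$ blocks of $\mathsf G-\mathsf G_*$ are at most $K\epsilon$.
- The block that feeds $(\theta,v)$ into $(\chi,\Pi)$ is at most $K\epsilon\Omega$. The norm multiplies it by $1/w\le\epsilon^{-1/2}$.
- The opposite block is at most $K\epsilon/\Omega$. The norm multiplies it by $w\le1$.

Since $\epsilon\tau_\infty\le2\epsilon^{1/2}$, integration gives

$$
\int_0^{\tau_1}\|\mathsf G-\mathsf G_*\|\,d\tau\le K\kappa,\qquad
\kappa=\begin{cases}\epsilon^{1/2}&\text{(scalars)},\\ \epsilon\tau_\infty&\text{(vectors and tensors)}.\end{cases}
\tag{5.9}
$$

*The leading propagator.* Because $\Omega_*$ increases, the quantity $|u|^2+|\dot u|^2/(\nu^2+M^2\Omega_*^2)$ decreases from its limiting value $2$ at $\tau=-\infty$. So $u$ and $\dot u$ are bounded by $K$.

The $(\chi,\Pi)$ fundamental matrix is therefore bounded. Its determinant is constant, and by (5.7) it has modulus $2\nu q^2Q/9M^4$, so its inverse is bounded too. The driving term of $\theta_*$ is bounded by the integrable function $K\Omega_*$.

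In the vector sector the Wronskian of $u$ and $\bar u$ has modulus $2\nu$. The integral of $u$ is bounded because $\nu^2u=-\ddot u-M^2\Omega_*^2u$.

In the tensor sector, $E_g$ and its first three derivatives are bounded by $K/\Omega_*$. The function $h=\Omega_*(E_g-E_m)$ vanishes at $\tau=-\infty$ and obeys

$$
\ddot h+\nu^2h=\Omega_*^2(2\Omega_*E_g+M^2u).
$$

Hence $h$ and its first three derivatives are bounded by $K\Omega_*^2$, and $E_+$ and its first three derivatives by $K\Omega_*$. The Wronskian of $E_g,\bar E_g,E_+,\bar E_+$ is constant, and by (5.7) it has modulus $64\nu^2(1+\nu^2)$. The fundamental matrix is thus a matrix that is bounded together with its inverse, times ${\rm diag}(\Omega_*^{-1},\Omega_*^{-1},\Omega_*,\Omega_*)$.

Since $2\le\Omega_*/\zeta\le2+\Omega_1$, we conclude that

$$
\|U_*(\tau,\tau')\|\le Ke^{j|\tau-\tau'|},\qquad j=\begin{cases}0&\text{(scalars and vectors)},\\ 1&\text{(tensors)}.\end{cases}
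\tag{5.10}
$$

*The expansion.* We set $U_0=U_*$ and

$$
U_{n+1}(\tau,\tau')=\int_{\tau'}^\tau dt\;U_*(\tau,t)\,[\mathsf G(t)-\mathsf G_*(t)]\,U_n(t,\tau').
$$

Variation of constants, together with (5.9) and (5.10), gives for all $\tau,\tau'\in[0,\tau_1]$

$$
U=\sum_{n=0}^\infty U_n,\qquad \|U_n(\tau,\tau')\|\le Ke^{j|\tau-\tau'|}\frac{(K\kappa)^n}{n!}.
\tag{5.11}
$$

Thus **the closed forms (5.3)–(5.6) give the propagator from the bounce to any fixed epoch, with an error of at most $Ke^{j|\tau-\tau'|}(e^{K\kappa}-1)$.** The exponential factor for tensors is the growth of the modes themselves. For $\epsilon\sim10^{-59}$, $\kappa$ is of order $10^{-29}$ for scalars and $10^{-57}$ for vectors and tensors. The contracting phase follows by time reversal.

### C. Passage Through the Bounce

Let $K\kappa\le1$. By the *incoming* version of a leading mode we mean its complex conjugate, reflected under $\tau\to-\tau$. We give an exact solution the data of an incoming mode at $-\tau_1$ and ask for its data at $\tau_1$. To find them we use (5.11) on each side of the bounce and match at $\tau=0$. There $\zeta^2\le\epsilon$, so (5.7) applies.

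An incoming vector mode $\bar u(-\tau)$ reaches the bounce as $e^{i\nu(\tau+\tau_\infty)}=e^{2i\nu\tau_\infty}\zeta^{i\nu}$. The scalar mode is treated in the same way, with its coefficient taken from (5.7). The outgoing modes are

$$
e^{2i\nu\tau_\infty}\,u+O(K\epsilon\tau_\infty),\qquad
\frac{(1-i\nu)(2-i\nu)}{(1+i\nu)(2+i\nu)}\,e^{2i\nu\tau_\infty}\,\chi_*+O(K\epsilon^{1/2}).
\tag{5.12}
$$

The acoustic modes (5.4) pass through unchanged up to $O(K\epsilon^{1/2})$. To these accuracies there is neither reflection nor amplification.

An incoming graviton behaves differently. It reaches the bounce as $\frac12e^{(1+i\nu)(\tau+\tau_\infty)}$, with an error $O(K\epsilon\tau_\infty e^{\tau_\infty})$. By (5.7) it matches onto $\frac14e^{2(1+i\nu)\tau_\infty}E_+$. Propagating to $\tau_1$ with (5.11), we find the outgoing wave

$$
\frac{(1+i\nu)\,e^{2(1+i\nu)\tau_\infty}}{M^2+2}\,\big[E_g-E_m+O(K\epsilon\tau_\infty)\big].
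\tag{5.13}
$$

Equation (1.5) gives $e^{2\tau_\infty}=(16/\epsilon)[1+O(\epsilon\tau_\infty)]$. The wave therefore emerges as a graviton and a massive mode of equal and opposite amplitude, each amplified at leading order by

$$
\frac{16\,(1+\nu^2)^{1/2}}{(M^2+2)\,\epsilon}.
\tag{5.14}
$$

At fixed $\nu$ and $M$, such a wave remains small after the bounce only if its incoming amplitude is much smaller than $\epsilon$.

## VI. Impossibility of an Exact Solution in Terms of Second-Order Equations

We return to arbitrary $k$ and arbitrary positive $m^2,\sigma,b$. The function $x=\Omega^2$ obeys $\dot x^2=4x(\sigma x^2-kx-b)$, and this cubic has distinct roots. So $x$ is an elliptic function with one double pole on its period torus, at $\tau_\infty$. Let $\mathcal K=\mathbb C(x,\dot x)$.

Following [9], we consider the fields that can be reached from $\mathcal K$ in finitely many steps. Each step adjoins either algebraic functions, or the solutions of a homogeneous linear equation of order at most two with coefficients in the preceding field. This allows quadratures and exponentials. It also allows Bessel, Legendre, Gauss hypergeometric, Mathieu, Lamé and Heun functions of any argument already constructed.

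The vector modes lie in such a field, since (3.5) is a Lamé equation with a constant source. We shall prove that **for no nonzero solution does $\alpha$ or $E$ lie in such a field.**

### A. The Monodromy Group

Let $\mathcal V$ be the four-dimensional space of the functions $\theta$ in the scalar case, or $E$ in the tensor case. The functions $\theta$ and $\alpha$ determine each other linearly over $\mathcal K$, through (3.1), (3.2) and $\alpha=-\ddot\theta/q^2-\theta/3$.

By (3.9) and (3.6), the elements of $\mathcal V$ can be continued along any path that avoids the poles of $\Omega$. A period of $x$ at most reverses the sign of $\Omega$, and in (3.9) this is absorbed by $\chi$ and $\Pi$. The fundamental group of the torus punctured at $\tau_\infty$ therefore acts on $\mathcal V$. It preserves a symplectic form, namely (3.10) or the bilinear concomitant of $\mathcal L$.

Let $G\subset Sp(4,\mathbb C)$ be the Zariski closure of this monodromy group. The monodromy $\mathsf L$ around the puncture is the commutator of the monodromies along the two periods.

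Near the puncture we set $s=\tau_\infty-\tau$, so that $\sigma\Omega^2\simeq s^{-2}$ and $H\simeq s^{-1}$. The singularity is regular. The indicial polynomials of (3.6), and of the equation for $\alpha$ obtained from (4.2), are

$$
E:\ \ p(p-3)(p^2-3p+2+M^2),\qquad \alpha:\ \ (p-1)(p-4)(p^2+p+M^2).
\tag{6.1}
$$

The equations are even in $s$, so the Frobenius series proceed in steps of two. Logarithms can occur only if $\mu=0$.

In the scalar case we need the exponents of $\theta$. The exponents $-\frac12\pm\mu$ of $\alpha$ give $\frac32\pm\mu$. For the exponents $p=1$ and $p=4$, $\theta$ is holomorphic at $s=0$, and (3.2) gives $d\simeq Ds^{p-2}$ with $D\ne0$.

- For $p=4$, (3.1) gives $v\simeq3Ds$ and $\theta\to9D\neq0$.
- For $p=1$, $\theta$ is odd and $\psi=O(s)$. The relation $3Hv=\theta+3\psi+Qd$ gives $v\to QD/3\neq0$, so $\theta$ has a simple zero.

In both sectors $\mathcal V$ thus has a basis $f_p=s^p\times(\text{an even function that is nonzero at }s=0)$, with

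$$
p=0,\ n,\ \tfrac32+\mu,\ \tfrac32-\mu,\qquad n=1\ \text{(scalars)},\quad n=3\ \text{(tensors)}.
\tag{6.2}
$$

If $\mu=0$, the last solution is replaced by the usual logarithmic one.

Since $M^2>0$, we have $|{\rm Re}\,\mu|<\frac12$. The eigenvalues of $\mathsf L$ are $1,1$ and $-e^{\pm2\pi i\mu}\ne1$. Let $\mathcal A$ be the span of $f_0$ and $f_n$, and $\mathcal A'$ the span of the other two solutions.

As $s\to0^+$, every solution is bounded and every Wronskian $f\dot f'-f'\dot f$ of two solutions $f,f'$ has a limit. The limit vanishes if either solution lies in $\mathcal A'$. It defines a linear form $W_0$ on $\Lambda^2\mathcal V$.

We shall use the following form of the Fuchs relation repeatedly.

**Lemma.** *Let $y\not\equiv0$ be a polynomial in elements of $\mathcal V$ and their derivatives. Suppose that each monodromy multiplies $y$ by a constant, and that $y$ is bounded as $s\to0^+$. Then $y$ is a constant times $e^{c\tau}$. In particular, $y$ does not tend to zero at the puncture.*

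*Proof.* Since $\mathsf L$ is a commutator, $y$ is single valued near the puncture. It is meromorphic there because the singularity is regular, and it is holomorphic because it is bounded along a ray. So $y$ is entire and $\dot y/y$ is elliptic. The residues of $\dot y/y$ are positive integers, but the residues of an elliptic function sum to zero. Hence $\dot y/y$ has no poles and is constant. ∎

### B. Irreducibility

Suppose that $G$ leaves a line invariant. By the Lemma this line is spanned by some $e^{c\tau}$. In the tensor case, (3.6) and the linear independence of $1,x,\dot x$ force $c=0$ and $q=0$, which is excluded. In the scalar case $\alpha$ is a multiple of $e^{c\tau}$. But zero is not an exponent of $\alpha$ in (6.1), so $\alpha=0$ and the solution is trivial. Thus no line is invariant. By symplectic duality no three-dimensional subspace is invariant either.

Next let $P\subset\mathcal V$ be a plane with a finite orbit under $G$. Applying the Lemma to the product of the Wronskians of the planes in the orbit shows that

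$$
W_0(P)\ne0 .
\tag{6.3}
$$

A plane that is invariant under $\mathsf L$ is the sum of its intersections with $\mathcal A$ and $\mathcal A'$. It can satisfy (6.3) only if it equals $\mathcal A$. This has two consequences.

(i) There is no pair of complementary planes that $G$ preserves or interchanges. The commutator $\mathsf L$ would preserve each of them, and both would equal $\mathcal A$.

(ii) There is no $G$-invariant plane. Such a plane would be $\mathcal A$. Its symplectic complement $\mathcal A'$ would then be invariant too, contrary to (i).

So $G$ is irreducible. Its identity component $G^\circ$ is normal, and by Clifford's theorem $\mathcal V$ is a direct sum of irreducible $G^\circ$-modules of equal dimension.

Suppose that this dimension is one or two. Every $G^\circ$-invariant plane has a finite $G$-orbit. By (6.3) these planes form a projective variety that misses the hyperplane $W_0=0$, so they are finite in number. The summands must then be pairwise inequivalent, since otherwise there would be a continuous family of invariant planes. Thus $\mathcal V$ is the sum either of two inequivalent planes, or of four inequivalent lines that the symplectic form pairs into two planes. Either case contradicts (i). Hence $G^\circ$ is irreducible.

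### C. Identification of the Group

A connected irreducible algebraic subgroup of $Sp(4,\mathbb C)$ is either the whole group or $SL(2,\mathbb C)$ acting on binary cubics. Suppose that the second case holds. The normalizer of $G^\circ$ in $GL(4,\mathbb C)$ is then $\mathbb C^*G^\circ$, and since $-1\in G^\circ$ we have $G=G^\circ$.

The eigenvalues of $\mathsf L$ must have the form $t^3,t,t^{-1},t^{-3}$. Comparison with (6.2) gives $t^3=1$ and $t\neq1$, so that $\mu=\frac16$. The exponents are then $0,n,\frac43,\frac53$.

The equations are invariant under $s\to-s$. So the half turn $\mathsf R:f(s)\mapsto f(e^{i\pi}s)$ acts on $\mathcal V$ and normalizes $G$, and therefore lies in $\mathbb C^*G$. Its eigenvectors $f_p$ have the four distinct eigenvalues $e^{i\pi p}$, so they form a weight basis for $SL(2,\mathbb C)$. The eigenvalues of $\mathsf L=\mathsf R^2$ show that $f_0$ and $f_n$ have the extreme weights.

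The discriminant of the binary cubic now supplies a $G$-invariant function. It is a combination, with nonzero coefficients, of

$$
f_0^2f_n^2,\qquad f_0f_nf_{p_1}f_{p_2},\qquad f_{p_1}^2f_{p_2}^2,\qquad f_0f_{p_1}^3,\qquad f_nf_{p_2}^3,\qquad \{p_1,p_2\}=\{\tfrac43,\tfrac53\}.
$$

These terms have orders $2n$, $n+3$, $6$, $3p_1$ and $n+3p_2$ in $s$. For $n=1$ the first term alone has the lowest order, and for $n=3$ the fourth term alone does. The discriminant is thus not identically zero, yet it tends to zero at the puncture. This contradicts the Lemma, and so

$$
G=Sp(4,\mathbb C).
\tag{6.4}
$$

The differential Galois group of $\mathcal V$ over $\mathcal K$ contains $G$. Each allowed step is contained in a Picard-Vessiot extension whose group has dimension at most four. Such a step replaces the Galois group of $\mathcal V$ by a normal subgroup whose quotient has dimension at most four [9,10]. Since $Sp(4,\mathbb C)$ is connected and its Lie algebra is simple of dimension ten, it lies in this normal subgroup.

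The Galois group therefore still contains $Sp(4,\mathbb C)$ after any finite number of steps. A solution lying in the final field would be fixed by $Sp(4,\mathbb C)$, and so must vanish. This proves the assertion.

## VII. The Full Solution in All Epochs

We collect the results for the radiation cosmology (1.3). Each amplitude below is to be multiplied by its spatial harmonic, as given for $k=-1$ in [2].

With $z^{1/2}$ given by (1.5), the exact time dependence is the series (4.5) with coefficients (4.6):

- With the matrices (4.2) it gives four scalar solutions $(\alpha,d)$. The potentials and the density and velocity of the radiation follow from (3.1).
- With the matrices (4.3) it gives three vector solutions per polarization. The vortical velocity follows from (3.5).
- With the matrices (4.4) it gives four tensor solutions per polarization.

For $k=-1$ these solutions reduce to the closed forms (5.3)–(5.6), with the error bound (5.11). This establishes the accuracy of the metric modes of [3], connects them to data at or before the bounce, and adds the acoustic and vortical modes.

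In particular, suppose that $\psi$, $\dot\psi$, $\delta$ and $v$ are at most of order one at the bounce. Then (5.11) with $w=\epsilon^{1/2}$ gives, for $0\le\tau\le\tau_1$,

$$
\frac{\delta\rho_m}{\rho_m}=\frac43\left[\theta(0)\cos\frac{q\tau}{\sqrt3}+\sqrt3\,q\,v(0)\sin\frac{q\tau}{\sqrt3}\right]+O\!\left(\frac{K\Omega_b}{\Omega}\right).
\tag{7.1}
$$

At recombination the radiation thus carries an undamped acoustic oscillation whose phase is measured from the bounce.

These statements concern the classical linear theory with a perfect fluid and constant $S_0$, and they do not include photon diffusion or free streaming. Within that theory, (6.4) shows that the remainder in (5.11) cannot be removed by any other choice of second-order special functions.
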